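\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[text={440pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\zeros}{\mathbf{0}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eci}{\mathrm{eCI}}
\newcommand{\indep}{\perp\!\!\!\perp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Extremal conditional independence ideals by row reduction]{Generators of H\"usler--Reiss conditional independence ideals \\ by row and column reduction}
\author{Claude}
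\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremal conditional independence in a H\"usler--Reiss distribution is a rank condition on a Cayley--Menger matrix. Am\'endola, Coons, Grosdos and R\"ottger proved this, and showed that the corresponding ideal of minors is generated by the minors that are themselves Cayley--Menger determinants. We give a short proof of their theorem on generators, in which one row and column reduction replaces two sign-reversing involutions. The same reduction proves the rank condition, gives a smaller generating set, and identifies the ideal of a single statement with a Gaussian conditional independence ideal.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian graphical models are accessible to algebraic methods because their conditional independence statements are rank conditions on the covariance matrix \citep{DSS2009}. In multivariate extremes, the corresponding notion is the extremal conditional independence $\Y_A\perp_e\Y_B\mid\Y_C$ of \citet{EH2020}. The role of the Gaussian is played by the H\"usler--Reiss distribution, whose parameter is a variogram matrix $\Gamma$.

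Several criteria express such statements in terms of $\Gamma$. \citet{HES2022} treated two variables given all the others, and \citet[Proposition~3.3]{RCG2023} treated two variables given any nonempty set. For general $A$ and $B$, \citet{DER2026} gave a criterion through modularity of a set function. \citet[Theorem~3.2]{ACGR2026} then proved that
\[
\Y_A\perp_e\Y_B\mid\Y_C\iff \rank\CM(\Gamma_{A\cup C,B\cup C})=\#C+1,
\qquad\text{where }
\CM(\Gamma)=\begin{pmatrix}-\Gamma/2&\ones\\ \ones^\top&0\end{pmatrix}.
\]
Each statement thus has an ideal, generated by the minors of size $\#C+2$ of this matrix. Their main theorem on these ideals \citep[Theorem~3.6]{ACGR2026} says that the minors using both the last row and the last column suffice as generators. Its proof rests on two determinantal identities, each obtained by expanding over permutations and cancelling terms with a sign-reversing involution.

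We prove the theorem without these identities. Subtracting one row and one column from the others splits off an invertible $2\times2$ block from the Cayley--Menger matrix. The ideal is therefore generated by minors of the remaining block, and each of those is, up to sign, a Cayley--Menger determinant. The argument gives slightly more than the original statement, since the generators may also be required to use a prescribed row and column of $\Gamma_{A\cup C,B\cup C}$. We derive the rank condition from the same splitting. Its original proof is already short, but it quotes the formula for conditional exponent measure densities \citep[Appendix~C]{EGR2025}, which we do not need.

The reduction itself is classical. In distance geometry it is the passage from a symmetric Cayley--Menger matrix to a Gram matrix, see \citet[Section~4]{Borcea2002} and \citet[Theorem~7]{GO2018}. In extremes, the passage to a Gaussian vector by fixing an index $k\in C$ goes back to \citet{EH2020}. Closest to our argument is \citet[Lemma~3.2]{RCG2023}, which identifies the almost-principal minors of the covariance matrix of that vector with Cayley--Menger determinants. \citet[Section~3]{DER2026} write the same covariance matrix as a Schur complement in $\CM(\Gamma)$. Our contribution is to apply the reduction to rectangular matrices over the polynomial ring, where it determines the whole ideal of minors.

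Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ideal} contains the reduction (Lemma~\ref{lem:reduction}), the rank condition (Theorem~\ref{thm:rank}) and the main theorem (Theorem~\ref{thm:generators}). The proof of the main theorem uses only Section~\ref{sec:minors} and Lemma~\ref{lem:reduction}.

\section{Preliminaries}\label{sec:prelim}

We first record two elementary properties of minors, and then the statistical definitions needed for the rank condition.

\subsection{Bordered matrices and ideals of minors}\label{sec:minors}

Let $M$ be a possibly rectangular matrix over a commutative ring $R$. We write $M_{S,T}$ for its submatrix with rows $S$ and columns $T$, and
\[
\beta(M):=\begin{pmatrix}M&\ones\\ \ones^\top&0\end{pmatrix}
\]
for the bordered matrix. When $2$ is invertible in $R$, the \emph{Cayley--Menger matrix} of $M$ is $\CM(M):=\beta(-M/2)$.

Let $I_t(M)\subseteq R$ be the ideal generated by the $t\times t$ minors of $M$. The empty determinant is $1$, so $I_0(M)=R$. Laplace expansion gives $I_{t+1}(M)\subseteq I_t(M)$. Moreover, $I_t(M)$ does not change when we permute rows or add a multiple of one row to another, and likewise for columns, see e.g.~\citet{Hochster2014}. Indeed, by multilinearity each new minor is an $R$-linear combination of old ones, and the operations are reversible.

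\subsection{H\"usler--Reiss distributions and extremal conditional independence}

A \emph{variogram} is a real symmetric $d\times d$ matrix $\Gamma$ with zero diagonal such that $v^\top\Gamma v<0$ for all nonzero $v\perp\ones$. For $k\in[d]=\{1,\dots,d\}$, put
\begin{equation}\label{eq:cov}
\Sigma^{(k)}:=\tfrac12\big(\Gamma_{ik}+\Gamma_{jk}-\Gamma_{ij}\big)_{i,j\neq k}.
\end{equation}
This is the matrix of the form $-\Gamma/2$ in the basis $(e_i-e_k)_{i\neq k}$ of $\ones^\perp$, so it is positive definite.

A \emph{H\"usler--Reiss} vector $\Y$ with variogram $\Gamma$ takes values in $\mathcal L=\{\y\in\RR^d:\max_i y_i>0\}$. Its density there is proportional to
\begin{equation}\label{eq:density}
\lambda(\y)=c\,\exp\left(-\frac12\begin{pmatrix}\y^\top&1\end{pmatrix}\CM(\Gamma)^{-1}\begin{pmatrix}\y\\1\end{pmatrix}\right),\qquad \y\in\RR^d,
\end{equation}
where the value of the constant $c>0$ will not matter. For nonempty $D\subseteq[d]$, let $\lambda_D$ be obtained from $\lambda$ by integrating each coordinate outside $D$ over $\RR$.

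\begin{defi}[\citealp{EH2020}]\label{def:eCI}
Let $A,B,C\subseteq[d]$ be disjoint with $C\neq\emptyset$. The \emph{extremal conditional independence} statement $\Y_A\perp_e\Y_B\mid\Y_C$ means that
\begin{equation}\label{eq:eCI}
\lambda_{A\cup B\cup C}\,\lambda_C=\lambda_{A\cup C}\,\lambda_{B\cup C}\qquad\text{on }\mathcal L.
\end{equation}
\end{defi}

For a Gaussian vector $\Z$ with positive definite covariance $\Sigma$, the same identity between marginal densities is ordinary conditional independence. Here $C$ may be empty, and
\begin{equation}\label{eq:gauss}
\Z_A\indep\Z_B\mid\Z_C\iff\rank\Sigma_{A\cup C,B\cup C}=\#C,
\end{equation}
see \citet[Proposition~3.1.13]{DSS2009}. This holds because the conditional cross-covariance $\Sigma_{A,B}-\Sigma_{A,C}\Sigma_{C,C}^{-1}\Sigma_{C,B}$ is the Schur complement of $\Sigma_{C,C}$ in $\Sigma_{A\cup C,B\cup C}$.

\section{The Extremal Conditional Independence Ideal}\label{sec:ideal}

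Both theorems follow from the next lemma, which removes the border of $\beta(M)$ together with one row and one column of $M$. We write $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and use $\oplus$ for block diagonal sums.

\begin{lemma}\label{lem:reduction}
Let $M$ be a matrix over a commutative ring. Fix a row index $p$ and a column index $q$, and put
\[
N:=\big(M_{ij}-M_{iq}-M_{pj}+M_{pq}\big)_{i\neq p,\;j\neq q}.
\]
\begin{enumerate}
\item[(i)] For all $t\geq0$ we have $I_{t+2}(\beta(M))=I_t(N)$. In particular, $\rank\beta(M)=\rank N+2$ over a field.
\item[(ii)] Every square submatrix $N_{S,T}$ satisfies $\det N_{S,T}=\pm\det\beta(M_{S\cup\{p\},T\cup\{q\}})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the rows and columns of $M$ so that $p$ and $q$ come last. In $\beta(M)$, subtract row $p$ from each row above it, and then column $q$ from each column to its left. This is the first step in
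\begin{equation}\label{eq:reduction}
\beta(M)\;\longrightarrow\;
\begin{pmatrix}N&*&\zeros\\ {*}&*&1\\ \zeros^\top&1&0\end{pmatrix}
\;\longrightarrow\;
\begin{pmatrix}N&\zeros&\zeros\\ \zeros^\top&0&1\\ \zeros^\top&1&0\end{pmatrix}=N\oplus H.
\end{equation}
The second step clears the starred entries with multiples of the last row and the last column. A nonzero minor of $N\oplus H$ is a minor of $N$ times a minor of $H$, and $\det H=-1$. Hence
\[
I_{t+2}(\beta(M))=I_{t+2}(N\oplus H)=I_t(N)+I_{t+1}(N)+I_{t+2}(N)=I_t(N),
\]
which is (i). Applied to $M_{S\cup\{p\},T\cup\{q\}}$ in place of $M$, the reduction ends in $N_{S,T}\oplus H$. Taking determinants gives (ii).
\end{proof}

For $M=-\Gamma/2$ and $p=q=k$, the matrix $N$ is $\Sigma^{(k)}$. This turns the Gaussian rank condition into the extremal one.

\begin{thm}[{\citealp[Theorem~3.2]{ACGR2026}}]\label{thm:rank}
For a H\"usler--Reiss vector $\Y$ with variogram $\Gamma$ and sets $A,B,C$ as in Definition~\ref{def:eCI},
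\[
\Y_A\perp_e\Y_B\mid\Y_C\iff\rank\CM(\Gamma_{A\cup C,B\cup C})=\#C+1.
\]
\end{thm}

\begin{proof}
Choose $k\in C$, order it last, and put $C_0=C\setminus\{k\}$ and $g=(\Gamma_{ik}/2)_{i\neq k}$. For $M=-\Gamma/2$ and $p=q=k$, the reduction \eqref{eq:reduction} reads
\[
L\,\CM(\Gamma)\,L^\top=\Sigma^{(k)}\oplus H,\qquad\text{where }
L=\begin{pmatrix}\mathrm{Id}&-\ones&g\\ \zeros^\top&1&0\\ \zeros^\top&0&1\end{pmatrix}.
\]
Thus $\CM(\Gamma)^{-1}=L^\top\big((\Sigma^{(k)})^{-1}\oplus H\big)L$. The matrix $L$ sends $(\y,1)$ to $(\z,y_k,1)$, where $z_i=y_i-y_k+g_i$ for $i\neq k$. So the quadratic form in \eqref{eq:density} equals $\z^\top(\Sigma^{(k)})^{-1}\z+2y_k$, and
\[
\lambda(\y)=c'e^{-y_k}\varphi(\z),
\]
where $c'>0$ is constant and $\varphi$ is the density of $\Z\sim\mathcal N(\zeros,\Sigma^{(k)})$. For fixed $y_k$, each $z_i$ is a translate of $y_i$. Integration therefore gives $\lambda_D(\y_D)=c'e^{-y_k}\varphi_{D\setminus\{k\}}(\z_{D\setminus\{k\}})$ whenever $k\in D$.

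The factors $c'e^{-y_k}$ cancel in \eqref{eq:eCI}, and the points $\y\in\mathcal L$ with $y_k=1$ already give every $\z\in\RR^{d-1}$. Hence \eqref{eq:eCI} is equivalent to $\Z_A\indep\Z_B\mid\Z_{C_0}$, which by \eqref{eq:gauss} means that $\Sigma^{(k)}_{A\cup C_0,B\cup C_0}$ has rank $\#C-1$. By Lemma~\ref{lem:reduction}(i), the rank of $\CM(\Gamma_{A\cup C,B\cup C})$ exceeds the rank of this matrix by exactly two.
\end{proof}

Nothing is lost by assuming $C\neq\emptyset$. If $C$ is empty and $A,B$ are not, then \eqref{eq:eCI} cannot hold because $\lambda$ has infinite total mass, and the rank condition fails because the rank is at least two.

From now on $\Gamma=(\gamma_{ij})$ is a symmetric matrix of indeterminates with zero diagonal, and all ideals lie in $\CC[\gamma_{ij}\mid1\leq i<j\leq d]$.

\begin{defi}[\citealp{ACGR2026}]
For a graph $G$ on $[d]$, the \emph{extremal conditional independence ideal} is
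\[
\eci_G:=\sum I_{\#C+2}\big(\CM(\Gamma_{A\cup C,B\cup C})\big),
\]
where the sum runs over all disjoint $A,B,C\subseteq[d]$ such that $C$ separates $A$ from $B$ in $G$.
\end{defi}

The main theorem is obtained by combining the two parts of Lemma~\ref{lem:reduction}. Apart from its last sentence, it is \citet[Theorem~3.6]{ACGR2026}.

\begin{thm}\label{thm:generators}
For all disjoint $A,B,C\subseteq[d]$, the ideal $I_{\#C+2}\big(\CM(\Gamma_{A\cup C,B\cup C})\big)$ equals
\begin{equation}\label{eq:generators}
\big\langle\det\CM(\Gamma_{A',B'})\;\big|\;A'\subseteq A\cup C,\ B'\subseteq B\cup C,\ \#A'=\#B'=\#C+1\big\rangle.
\end{equation}
Consequently, $\eci_G$ is the sum of the ideals \eqref{eq:generators} over the separation statements of $G$. Moreover, for any fixed $p\in A\cup C$ and $q\in B\cup C$, the determinants with $p\in A'$ and $q\in B'$ already generate \eqref{eq:generators}.
\end{thm}

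\begin{proof}
If $A\cup C$ or $B\cup C$ is empty, both ideals are zero. Otherwise fix $p$ and $q$, and apply Lemma~\ref{lem:reduction} to $M=-\frac12\Gamma_{A\cup C,B\cup C}$. By (i),
\[
I_{\#C+2}\big(\CM(\Gamma_{A\cup C,B\cup C})\big)=I_{\#C}(N).
\]
By (ii), the minors of $N$ of size $\#C$ are, up to sign, exactly the determinants in \eqref{eq:generators} with $p\in A'$ and $q\in B'$. So these generate the ideal on the left. The remaining determinants in \eqref{eq:generators} lie in that ideal, since they too are minors of $\CM(\Gamma_{A\cup C,B\cup C})$ of size $\#C+2$. Summing over the separation statements of $G$ gives the claim on $\eci_G$.
\end{proof}

For $p=q=k\in C$ and $C_0=C\setminus\{k\}$, the proof gives
\[
I_{\#C+2}\big(\CM(\Gamma_{A\cup C,B\cup C})\big)=I_{\#C_0+1}\big(\Sigma^{(k)}_{A\cup C_0,B\cup C_0}\big).
\]
The map \eqref{eq:cov} is a linear change of coordinates, with inverse $\gamma_{ik}=\Sigma^{(k)}_{ii}$ and $\gamma_{ij}=\Sigma^{(k)}_{ii}+\Sigma^{(k)}_{jj}-2\Sigma^{(k)}_{ij}$ for $i,j\neq k$. In these coordinates, the ideal of the extremal statement is the Gaussian conditional independence ideal of $\Z_A\indep\Z_B\mid\Z_{C_0}$. Different summands of $\eci_G$ may require different choices of $k$.

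\begin{ex}
Let $G$ consist of the triangles $\{1,2,3\}$ and $\{3,4,5\}$, so that $C=\{3\}$ separates $A=\{1,2\}$ from $B=\{4,5\}$. The $4\times4$ matrix $\CM(\Gamma_{A\cup C,B\cup C})$ has sixteen minors of size three, of which nine appear in \eqref{eq:generators}. The choice $p=q=3$ leaves four. Up to scalars, they are
\[
\gamma_{i3}+\gamma_{3j}-\gamma_{ij},\qquad i\in\{1,2\},\ j\in\{4,5\}.
\]
These linear forms are linearly independent, so they generate the ideal of the statement minimally.
\end{ex}

\begin{thebibliography}{99}

\bibitem[Am\'endola et~al.(2026)]{ACGR2026}
Am\'endola, C., J.~I. Coons, A.~Grosdos, and F.~R\"ottger (2026).
Algebraic statistics of H\"usler--Reiss graphical models in multivariate extremes.
arXiv:2603.02191.

\bibitem[Borcea(2002)]{Borcea2002}
Borcea, C.~S. (2002).
Point configurations and Cayley--Menger varieties.
arXiv:math/0207110.

\bibitem[Devriendt et~al.(2026)]{DER2026}
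Devriendt, K., I.~Echave-Sustaeta Rodr\'iguez, and F.~R\"ottger (2026).
Extremal conditional independence for H\"usler--Reiss distributions via modular functions.
arXiv:2601.21931.

\bibitem[Drton et~al.(2009)]{DSS2009}
Drton, M., B.~Sturmfels, and S.~Sullivant (2009).
\emph{Lectures on Algebraic Statistics}.
Oberwolfach Seminars 39. Birkh\"auser.

\bibitem[Engelke et~al.(2025)]{EGR2025}
Engelke, S., N.~Gnecco, and F.~R\"ottger (2025).
Extremes of structural causal models.
arXiv:2503.06536.

\bibitem[Engelke and Hitz(2020)]{EH2020}
Engelke, S. and A.~S. Hitz (2020).
Graphical models for extremes.
\emph{Journal of the Royal Statistical Society, Series B} 82(4), 871--932.

\bibitem[Grinberg and Olver(2018)]{GO2018}
Grinberg, D. and P.~J. Olver (2018).
The $n$ body matrix and its determinant.
arXiv:1802.02900.

\bibitem[Hentschel et~al.(2022)]{HES2022}
Hentschel, M., S.~Engelke, and J.~Segers (2022).
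Statistical inference for H\"usler--Reiss graphical models through matrix completions.
arXiv:2210.14292.

\bibitem[Hochster(2014)]{Hochster2014}
Hochster, M. (2014).
Ideals of minors and Fitting invariants.
Lecture notes for Math 615, University of Michigan.

\bibitem[R\"ottger et~al.(2023)]{RCG2023}
R\"ottger, F., J.~I. Coons, and A.~Grosdos (2023).
Parametric and nonparametric symmetries in graphical models for extremes.
arXiv:2306.00703.

\end{thebibliography}

\end{document}
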